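\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[Prescribed band gaps for water waves]{A characterization of the band gap widths for water waves over a periodic bottom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The frequencies at which linear water waves propagate over a periodic bottom are given by the spectrum of a Dirichlet-Neumann operator, a union of bands separated by gaps. We determine which widths these gaps can have. A sequence of non-negative numbers is the sequence of relative gap widths of some periodic bottom if and only if it decays exponentially. No smallness is assumed, and the bottom can be chosen even and real analytic. In particular, any set of gaps, finite or infinite, can be opened while all the others stay closed, and there are bottoms with a single, arbitrarily wide gap. We also prove an analogue of Borg's theorem: in the regimes of mild slope, of small amplitude and of short period, only the flat bottom has no gap.
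\end{abstract}

\maketitle

\section{Introduction}

A periodic array of bars on the sea bed strongly reflects the surface waves whose wavelength is close to twice the spacing of the bars. This Bragg reflection was measured by Heathershaw \cite{H82} and analyzed by Mei \cite{M85}, and it has been proposed as a means of protecting a shore. The same bars also reflect shorter waves, through the higher order resonances observed in \cite{GRB92}. When the array is infinite, each resonance becomes an interval of frequencies at which no wave propagates, that is, a gap in the spectrum of the linearized problem \cite{PP03}. The gaps depend on the shape of the bars in a complicated way. In the computations of Yu and Howard \cite{YH12}, for instance, a gap may close again as the bars grow. We ask here which families of gaps can occur.

\subsection{Setting of the problem}

By a \emph{bottom} we mean a positive Lipschitz function $h$ on $\R$, given together with a period $L$, which need not be minimal. The fluid at rest occupies $\Omega=\{(x,z):-h(x)<z<0\}$. The linearized surface elevation solves $\partial_t^2\eta+gG[h]\eta=0$, where the Dirichlet-Neumann operator $G[h]$ is the self-adjoint operator on $L^2(\R)$ with quadratic form
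\[
(G[h]u,u)=\min\Big\{\int_\Omega|\nabla U|^2\ :\ U|_{z=0}=u\Big\}.
\]
A wave of frequency $\omega$ corresponds to the spectral parameter $\lambda=\omega^2/g$.

The operator $e^{-i\theta x}G[h]e^{i\theta x}$, acting on $L$-periodic functions, has eigenvalues $\lambda_0(\theta)\le\lambda_1(\theta)\le\cdots$, which are even and $2\pi/L$-periodic in $\theta$. Their ranges are the bands, and the spectrum of $G[h]$ is the union of the bands \cite[Section XIII.16]{RS78}. Equivalently, it is $[0,\infty)$ minus the gaps $(\lambda_n^-,\lambda_n^+)$, where
\[
\lambda_n^-=\max_\theta\lambda_{n-1}(\theta),\qquad\lambda_n^+=\min_\theta\lambda_n(\theta),\qquad n\ge1.
\]
The $n$-th gap is \emph{open} if $\lambda_n^-<\lambda_n^+$. We measure it by its \emph{relative width}
\[
r_n[h]=\max\big(0,\log(\lambda_n^+/\lambda_n^-)\big).
\]
A dilation of $\Omega$ multiplies the spectrum by a constant, so $r_n[h]$ depends only on the shape of $\Omega$.

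For Hill's operator $-\partial_x^2+V$, the corresponding question has a classical answer. Borg \cite{B46} proved that only constant potentials have no gap. By the work of Marchenko and Ostrovskii \cite{MO75} and of Garnett and Trubowitz \cite{GT}, the gap lengths of $L^2$ potentials are exactly the non-negative square summable sequences. Korotyaev \cite{K00} solved the inverse problem for weighted second order operators, which is the form taken by the shallow water approximation of $G[h]$. These theories rest on the $2\times2$ monodromy matrix and on the fact that it is entire in $\lambda$. The operator $G[h]$ is nonlocal and has no such matrix: at each frequency, the bottom couples the propagating waves to infinitely many evanescent ones.

\subsection{Main results}

Chiad\`o Piat, Nazarov and Ruotsalainen \cite{CNR13} and Craig, Gazeau, Lacave and Sulem \cite{CGLS18} studied the opening of gaps for $h=1-\eps b$, with $L=2\pi$ and $\eps$ small. Our starting point is the paper of Lacave, M\'enard and Sulem \cite{LMS}, who justified the expansion of the gaps at orders $\eps$ and $\eps^2$. Their first order formula reads
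\begin{equation}\label{LMS}
r_n[1-\eps b]=\frac{2n}{\sinh n}|\widehat b_n|\,\eps+O(\eps^2).
\end{equation}
It holds below a threshold that depends on $n$, and they leave open whether infinitely many gaps can be opened. Haus and Pasquali \cite{HP26} have since shown that the eigenvalues of the problem on the torus are all simple for a dense set of bottoms. Gaps in singularly perturbed channels are constructed in \cite{BRT,NT}. We know of no earlier result that prescribes the size of all the gaps, or that produces a non-flat bottom with only finitely many.

Our main theorem says that exponential decay is the only constraint.

\begin{theorem}[Characterization of the gap widths]\label{main}
A sequence $(r_n)_{n\ge1}$ of non-negative numbers is the sequence of relative gap widths of a bottom if and only if $\limsup r_n^{1/n}<1$. More precisely:
\begin{enumerate}[(i)]
\item Every bottom satisfies $\limsup r_n[h]^{1/n}\le e^{-2\pi h_{\min}/L}$.
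\item If $\limsup r_n^{1/n}<1$ and $\alpha>0$, there is an even real analytic bottom $h$ such that
\[
r_n[h]=r_n\ \text{ for all }n\ge1,\qquad\|h'\|_\infty\le\alpha,\qquad\log\frac{h_{\max}}{h_{\min}}\le2\sum_{n\ge1}r_n+\alpha.
\]
\end{enumerate}
\end{theorem}

Special choices of $(r_n)$, followed by a dilation, give the following.

\begin{corollary}[Arbitrary patterns of gaps]\label{cor}
For every set $\mathcal N$ of positive integers, finite or infinite, there is a real analytic bottom whose $n$-th gap is open if and only if $n\in\mathcal N$. For all $0<\lambda^-<\lambda^+$, there is a real analytic bottom whose spectrum is exactly $[0,\lambda^-]\cup[\lambda^+,\infty)$.
\end{corollary}

The bottoms constructed in Theorem~\ref{main} have a period that is long compared with the depth. For small gaps, the ratio of the two can be fixed in advance, as in \cite{LMS}, and \eqref{LMS} can be inverted for all $n$ at once.

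\begin{theorem}[Small gaps at a given depth]\label{small}
Let $0<h_0<h_1$. If $\eps$ is small enough and $0\le r_n\le\eps e^{-nh_1}$ for all $n$, there is an even real analytic bottom of period $2\pi$ with $r_n[h]=r_n$ for all $n$, and, uniformly in $x$,
\[
h(x)=h_0-\sum_{n\ge1}\frac{\sinh(nh_0)}n\,r_n\cos nx+o(\eps).
\]
\end{theorem}

By Theorem~\ref{main}(i), this fails for $h_1<h_0$. The last result concerns bottoms without gaps.

\begin{theorem}[A Borg theorem]\label{borg}
For every $\Lambda\ge1$ there is $c>0$ with the following property. Let $h$ be a bottom with $h_{\max}\le\Lambda h_{\min}$, and assume that at least one of the numbers
\[
\|h'\|_\infty,\qquad(h_{\max}-h_{\min})/h_{\min},\qquad L/h_{\min}
\]
is at most $c$. If the spectrum of $G[h]$ is $[0,\infty)$, then $h$ is constant.
\end{theorem}

As in \cite{YH12}, we flatten $\Omega$ by a conformal map $f$. Our unknown is $\rho=\log f'$. Following Garnett and Trubowitz \cite{GT}, we give a sign to the gaps of an even $\rho$. The map from $\rho$ to its signed gaps is a compact perturbation of the identity, and we prescribe its value by the Leray-Schauder degree. As in Korotyaev's approach to second order operators, the main work is an a priori estimate of the coefficient in terms of the gaps. Here it must be uniform in the period, and it must hold in a complex strip wide enough to contain the bottom. To obtain it, we subtract from the resolvent an inverse taken in an exponentially weighted space. This removes the evanescent waves. What remains changes sign across the bands, like the diagonal Green function of Hill's operator, and we deduce trace formulas from this property.

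Section~\ref{sec2} describes the kernel of $G[h]$. Section~\ref{sec3} treats the gaps of large index and proves Theorem~\ref{main}(i). Section~\ref{sec4} develops the Floquet theory of slowly varying coefficients, and Section~\ref{sec5} contains the a priori estimate. The remaining statements are proved in Section~\ref{sec6}. Two computations are placed in the appendices.

We do not know whether Theorem~\ref{borg} holds for all bottoms. We also do not prescribe the positions of the gaps, apart from a common factor, and we do not describe the set of all bottoms with given gaps.

We end with some notation. We set $D=-i\partial$ and
\[
K(\xi)=\xi\tanh\xi,\qquad K_m(\xi)=\xi\tanh(\xi/m),\qquad\xi_n=\pi n/L.
\]
We write $\widehat u(\xi)=\int e^{-i\xi y}u(y)\dd y$, and $\langle u,w\rangle=\int uw$ is the \emph{bilinear} pairing. Once a width $A\ge0$ is fixed, we put
\[
\|u\|_s=\sup_{|\tau|\le A}\|u(\cdot+i\tau)\|_{C^s(\R)},\qquad[u]=\|u'\|_{11/2},
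\]
for $u$ continuous in the strip $|\Im y|\le A$ and holomorphic in its interior. Here $C^s$ is the H\"older space. The symbols $\|u\|_\infty$ and $\osc u=\sup u-\inf u$ refer to the real line.

\section{The Dirichlet-Neumann operator and the conformal map}\label{sec2}

\subsection{Basic properties}

Let $h$ be a bottom. Uniformizing the annulus $\Omega/L\Z$ and reflecting in the surface, we obtain a conformal map $f$ of $\{x+iz:|z|<h(x)\}$ onto the strip $|\Im|<1$. It is real and increasing on $\R$, and $f'=e^\rho$ is $L$-periodic.

\begin{lemma}\label{conf}
We have $1/h_{\max}\le e^\rho\le1/h_{\min}$ on $\R$, and $|\Im\rho|\le\arctan\|h'\|_\infty$ in the whole domain of $f$.
\end{lemma}

\begin{proof}
The first statement is the Schwarz lemma for maps between strips, applied to $f$ and to $f^{-1}$. Let $\psi=\Im f$ and $e=(t,1)$, with $|t|\,\|h'\|_\infty\le1$. For small $s>0$, the periodic harmonic function $\psi(\cdot+se)-\psi$ is non-negative on the boundary of $\Omega\cap\{z<-s\}$, hence inside. Therefore $|\psi_x|\le\|h'\|_\infty\psi_z$, and $f'=\psi_z+i\psi_x$.
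\end{proof}

For any real periodic Lipschitz function $\rho$, let $f'=e^\rho$ and define $G_\rho$ by
\[
(G_\rho u,u)=\big(K(D)(u\circ f^{-1}),u\circ f^{-1}\big)=\min_{U|_{z=0}=u}\int_{\R\times(-1,0)}\big(e^{-\rho}|U_x|^2+e^{\rho}|U_z|^2\big).
\]
If $\rho$ comes from a bottom, then $G_\rho=G[h]$ by conformal invariance. We define $\lambda_p(\theta)$, $\lambda_n^\pm$ and $r_n(\rho)$ for $G_\rho$ as before. The last expression gives
\begin{equation}\label{compare}
G_\rho\le e^{\|\rho-\tilde\rho\|_\infty}G_{\tilde\rho},
\end{equation}
and the same holds for the Bloch fibers. By the min-max principle, the eigenvalues are continuous in $\rho$, and
\begin{equation}\label{upper}
\lambda_n^+\le e^{\|\rho\|_\infty}K(\xi_n)\le e^{\|\rho\|_\infty}\min(\xi_n,\xi_n^2).
\end{equation}

\subsection{The kernel}

The function $\tanh\xi/\xi$ is the Fourier transform of $E(t)=\frac1\pi\log\coth(\pi|t|/4)$. Hence
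\[
(G_\rho u,u)=\iint E\big(f(y)-f(y')\big)u'(y')\overline{u'(y)}\dd y\dd y'.
\]
Set
\[
\Phi(t,m)=E(mt)-E(t)=-\int_1^m\frac{t\dd s}{2\sinh(\pi st/2)},\qquad\mathsf m(y,y')=\int_0^1e^{\rho(y'+s(y-y'))}\dd s.
\]
The function $\Phi$ is smooth in $t\in\R$ and holomorphic in $\Re m>0$. With all its derivatives, it decays exponentially in $t$, locally uniformly in $m$. For $\rho\in C^2$, we get $G_\rho=K(D)+V$, where $V=V_\rho$ has the symmetric kernel
\begin{equation}\label{kernel}
v(y,y')=\partial_y\partial_{y'}\big(\Phi(y-y',\mathsf m(y,y'))\big).
\end{equation}
For the constant $\rho=\log m$ we have $G_\rho=K_m(D)$, and we write $v=v_m(y-y')$.

Fix $A\ge0$. We call $\rho$ \emph{admissible}, with bound $M'$, if it is periodic, real on $\R$, and satisfies $\|\rho\|_{13/2}\le M'$ and $|\Im\rho|\le\pi/2-1/M'$ in the strip. Then $\mathsf m$ stays in a compact subset of the right half-plane, and \eqref{kernel} makes sense when $y$ and $y'$ lie on a common horizontal line of the strip. Let $V'$ be the operator with kernel $v'=(\partial_y+\partial_{y'})v$. It is the derivative of $V_\rho$ in the direction $\rho'$. Since $\Phi(t,1)=0$, the chain rule gives
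\begin{align}
|\nabla^jv|&\le C\|\rho\|_{13/2}\,e^{-c_*|y-y'|}\quad(j\le4),\qquad|\nabla^jv'|\le C[\rho]\,e^{-c_*|y-y'|}\quad(j\le3),\label{vbound}\\
|v-v_m|&\le C[\rho]\,(1+|y'-x_0|)\,e^{-c_*|y-y'|}\qquad\text{if }m=e^{\rho(x_0)},\ x_0\in\R.\label{freeze}
\end{align}
The constants $C,c_*>0$ depend on $A$ and $M'$, but not on the period.

For $|\Im x|\le A$, let $V^{[x]}$, $V'^{[x]}$ and $G^{[x]}=K(D)+V^{[x]}$ be the operators on $L^2(\R)$ associated with $\rho(\cdot+x)$. They are holomorphic in $x$ and continuous up to the boundary of the strip. For real $x$, they are conjugate to $V$, $V'$ and $G_\rho$ by a translation. By \eqref{vbound},
\begin{equation}\label{smooth}
\|V^{[x]}\|_{H^{-4}\to L^2}\le C\|\rho\|_{13/2},\qquad\|V'^{[x]}\|_{H^{-3}\to L^2}\le C[\rho].
\end{equation}
These bounds persist after conjugation by $e^{\gamma y}$ with $|\gamma|\le c_*/2$, and on periodic or antiperiodic functions.

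\subsection{The backscattering profile}

For an operator $W$ with kernel $w$, we set
\[
B_W(x)=\int_\R w(x+t/2,x-t/2)\dd t.
\]
The Fourier component of $B_W$ at frequency $2k$ is the amplitude with which $W$ sends $e^{-iky}$ to $e^{iky}$. The next lemma, proved in Appendix~\ref{appA}, says that $B_V$ determines $\rho$ up to smoother terms.

\begin{lemma}\label{profile}
\begin{enumerate}[(i)]
\item If $\rho$ is admissible, then $\|\partial^5(B_V-K(D/2)\rho)\|_1\le C[\rho]$, with $C$ depending only on $A$ and $M'$.
\item Let $W$ be the derivative of $V_\rho$ at the constant $\rho=\log m$ in a direction $\sigma\in C^5(\R)$, not necessarily periodic. Then $B_W=K_m(D/2)\sigma$.
\end{enumerate}
\end{lemma}

\section{Gaps of large index and the gap map}\label{sec3}

In this section, constants may depend on $A$, $M'$ and $L$. Let $\mathcal H_n$ be the space of locally square integrable functions with $u(y+L)=(-1)^nu(y)$. It has the orthonormal basis $e_j=e^{i\xi_jy}$, $j\equiv n\pmod2$, and the eigenvalues of $G_\rho$ on $\mathcal H_n$ are the $\lambda_p(\xi_n)$.

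If $\rho$ is even, $G_\rho$ preserves the even and the odd part of $\mathcal H_n$. For $\rho=0$, the eigenvalue of $\cos\xi_ny$ has a certain rank in the spectrum of the even part. Let $\lambda_n^c(\rho)$ be the eigenvalue of the same rank. Define $\lambda_n^s(\rho)$ in the same way from the odd part and $\sin\xi_ny$. The \emph{signed gaps} are
\[
s_n(\rho)=\log(\lambda_n^c/\lambda_n^s),\qquad n\ge1.
\]
By \eqref{compare}, $|s_n(\rho)-s_n(\tilde\rho)|\le2\|\rho-\tilde\rho\|_\infty$.

\subsection{Asymptotics of the gaps}

We use the Lyapunov-Schmidt reduction, as was done for Hill's operator in \cite{KM01,P11}. Let $\widehat B_n=(Ve_{-n},e_n)$, which is the coefficient of $e^{2i\xi_nx}$ in the Fourier series of $B_V$.

\begin{proposition}\label{LS}
Let $\rho$ be admissible. For $n\ge n_0(A,M',L)$, the eigenvalues $\lambda_{n-1}(\xi_n)$ and $\lambda_n(\xi_n)$ are equal to $K(\xi_n)+O(n^{-4})$ and differ by $O(e^{-2A\xi_n})$. If $\rho$ is even, then
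\begin{equation}\label{sn}
\big|s_n(\rho)-2\widehat B_n/K(\xi_n)\big|\le C\|\rho\|_{13/2}\,n^{-9}e^{-2A\xi_n}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Pi$ be the projection of $\mathcal H_n$ on the span of $e_{\pm n}$, and let $\lambda$ lie in the disc $|\lambda-K(\xi_n)|\le\pi/L$. For large $n$ we have $|K(\xi_j)-\lambda|\ge c(1+||j|-n|)$ if $j\ne\pm n$, and on the boundary circle this holds for all $j$. By \eqref{smooth}, $\mathcal R=(1-\Pi)(K(D)-\lambda)^{-1}$ satisfies $\|V^{[x]}\mathcal R\|\le C/n$, and $\|V(K(D)-\lambda)^{-1}\|\le C/n$ on the circle. So no eigenvalue crosses the circle along the path $t\rho$, $0\le t\le1$. The disc therefore contains exactly the two eigenvalues $\lambda_{n-1}(\xi_n)$ and $\lambda_n(\xi_n)$. If $\rho$ is even, they are $\lambda_n^c$ and $\lambda_n^s$, in some order.

A point $\lambda$ of the disc is an eigenvalue if and only if $\lambda-K(\xi_n)$ is an eigenvalue of the $2\times2$ matrix
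\[
\mathcal M(\lambda)=\Pi V\Pi-\Pi V\mathcal R(1+V\mathcal R)^{-1}V\Pi.
\]
By \eqref{smooth}, the two terms are $O(\|\rho\|_{13/2}n^{-4})$ and $O(\|\rho\|_{13/2}n^{-8})$, also when $V$ is replaced by $V^{[x]}$. This locates the eigenvalues, and Cauchy's estimate gives $\mathcal M'(\lambda)=O(n^{-8})$ near them. For real $\lambda$, the operator $\mathcal M$ is Hermitian and commutes with complex conjugation. Its two diagonal entries thus have a common value $a(\lambda)$. Let $\zeta(\lambda)=(\mathcal Me_{-n},e_n)$.

Replacing $V$ by $V^{[x]}$ multiplies $\zeta$ and $\widehat B_n$ by $e^{2i\xi_nx}$. This is clear for real $x$, and it extends to the strip by analyticity. Taking $x=-iA$, we obtain
\[
|\widehat B_n|\le C\|\rho\|_{13/2}n^{-4}e^{-2A\xi_n},\qquad|\zeta(\lambda)-\widehat B_n|\le C\|\rho\|_{13/2}n^{-8}e^{-2A\xi_n}.
\]
Both eigenvalues solve $|\lambda-K(\xi_n)-a(\lambda)|=|\zeta(\lambda)|$, and $a'=O(n^{-8})$. This bounds their difference. In the even case, $\lambda-K(\xi_n)-a(\lambda)$ equals $\zeta(\lambda)$ at $\lambda_n^c$ and $-\zeta(\lambda)$ at $\lambda_n^s$. Hence
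\[
\lambda_n^c-\lambda_n^s=2\widehat B_n+O(\|\rho\|_{13/2}n^{-8}e^{-2A\xi_n}).
\]
Since $s_n=(\lambda_n^c-\lambda_n^s)/(K(\xi_n)+O(n^{-4}))$, we get \eqref{sn}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By Lemma~\ref{conf}, $\rho$ is admissible for every $A<h_{\min}$. Since $\lambda_n^+/\lambda_n^-\le\lambda_n(\xi_n)/\lambda_{n-1}(\xi_n)$, Proposition~\ref{LS} gives $r_n[h]\le Ce^{-2\pi An/L}$.
\end{proof}

\subsection{The gap map}

Let $X$ be the real Banach space of even $L$-periodic functions of mean zero, real on $\R$, with norm $\|\cdot\|_{13/2}$. We define
\[
\mathcal Z(\rho)=\sum_{n\ge1}s_n(\rho)\cos(2\xi_nx).
\]

\begin{proposition}\label{gapmap}
On the set of $\rho\in X$ that are admissible with bound $M'$, the map $\mathcal Z-\mathrm{Id}$ is continuous and has relatively compact range in $X$. Moreover, $\mathcal Z(\rho)=\rho+o(\|\rho\|_{13/2})$ in $X$ as $\rho\to0$.
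\end{proposition}

\begin{proof}
The function $B_V$ has mean zero, by \eqref{Psi} below. From \eqref{sn}, and $|s_n|\le2\|\rho\|_\infty$ for $n<n_0$, we get
\[
\|\mathcal Z(\rho)-K(D/2)^{-1}B_V\|_7\le C\|\rho\|_{13/2}.
\]
On periodic functions of mean zero, $K(D/2)^{-1}$ maps $C^{23/4}$ to $C^{27/4}$. So Lemma~\ref{profile}(i) gives
\begin{equation}\label{gain}
\|\mathcal Z(\rho)-\rho\|_{27/4}\le C\|\rho\|_{13/2}.
\end{equation}
This proves compactness. Continuity follows, because each Fourier coefficient is continuous.

For $\rho=0$, the eigenvalues $\lambda_n^c$ and $\lambda_n^s$ are simple in their symmetry classes. First order perturbation theory and Lemma~\ref{profile}(ii) give $s_n(\rho)=2\widehat\rho_n+O_n(\|\rho\|_{13/2}^2)$, where $\rho=\sum2\widehat\rho_n\cos(2\xi_nx)$. Thus every Fourier coefficient of $(\mathcal Z(\rho)-\rho)/\|\rho\|_{13/2}$ tends to zero as $\rho\to0$. This family is relatively compact in $X$ by \eqref{gain}, so it tends to zero in $X$.
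\end{proof}

\section{Floquet theory for slowly varying coefficients}\label{sec4}

Fix $M>0$ and $A\ge0$. For $0<\beta\le1/(1+A)$, let $\mathcal C_\beta$ be the class of functions $\rho$, of any period $L$ and real on $\R$, such that
\[
\|\rho\|_\infty\le M,\qquad[\rho]\le\beta.
\]
They are admissible with a common bound. In Sections~\ref{sec4} and \ref{sec5}, constants do not depend on $L$ or $\beta$, and $\beta$ is taken small enough.

\subsection{Weighted resolvents}

Let $\gamma=\frac12\min(c_*,e^{-M})$ and $m\in[e^{-M},e^M]$. If $0<\Im\zeta\le\gamma$, then $\zeta$ and $\tanh(\zeta/m)$ both have argument in $(0,\pi)$, so $K_m(\zeta)\notin[0,\infty)$. Also $|\Im K_m(\xi\pm i\gamma)|\to\gamma$ as $|\xi|\to\infty$. Hence there is $d_0\in(0,1)$ such that all the curves $K_m(\R\pm i\gamma)$ stay at distance at least $2d_0$ from $[0,\infty)$. We put
\[
d(\lambda)=\dist(\lambda,[0,\infty)),\qquad S=\{\lambda:d(\lambda)<d_0\},\qquad d_L=d_0e^{-\gamma L}.
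\]

\begin{lemma}\label{weighted}
Let $\rho\in\mathcal C_\beta$, $|\Im x|\le A$ and $\lambda\in S$. Then
\[
\|(e^{\pm\gamma y}G^{[x]}e^{\mp\gamma y}-\lambda)^{-1}\|\le2/d_0,\qquad\|(G^{[x]}-\lambda)^{-1}\|\le2/d(\lambda)\ \text{ if }d(\lambda)\ge C\sqrt\beta.
\]
\end{lemma}

\begin{proof}
We may assume $\Re x=0$. Let $T=e^{\gamma'y}G^{[x]}e^{-\gamma'y}-\lambda$ with $\gamma'\in\{0,\pm\gamma\}$. For $x_0\in\R$, let $T_{x_0}=K_m(D+i\gamma')-\lambda$ with $m=e^{\rho(x_0)}$. Its symbol has modulus at least $d$, where $d=d_0$ if $\gamma'\ne0$ and $d=d(\lambda)$ otherwise. Take $\chi\in C_c^\infty$ with $\|\chi\|_{L^2}=1$, and set $\chi_{x_0}(y)=\beta^{1/4}\chi(\sqrt\beta(y-x_0))$. Then
\[
T_{x_0}\chi_{x_0}u=\chi_{x_0}Tu+[T,\chi_{x_0}]u+(T_{x_0}-T)\chi_{x_0}u.
\]
We take norms in $L^2(\mathrm dy\dd x_0)$. The last term is at most $C\sqrt\beta\|u\|$ by \eqref{freeze}. The commutator is at most $C\|\chi_0'\|_{L^2}\|u\|=C\sqrt\beta\|u\|$. For $K(D+i\gamma')$ this follows from Plancherel's theorem in both variables, since the symbol is Lipschitz. For $V^{[x]}$ it follows from \eqref{vbound} and Minkowski's inequality. Thus $\|Tu\|\ge(d-C\sqrt\beta)\|u\|$. The adjoint of $T$ has the same form, so $T$ is invertible.
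\end{proof}

We write
\[
R(\lambda)=(G_\rho-\lambda)^{-1},\qquad R^{\pm}(\lambda)=e^{\mp\gamma y}(e^{\pm\gamma y}G_\rho e^{\mp\gamma y}-\lambda)^{-1}e^{\pm\gamma y}.
\]
The operators $R^\pm$ act on $e^{\mp\gamma y}L^2$. They are holomorphic and bounded on all of $S$, real for real $\lambda$, and transposes of each other. For the constant $\rho=\log m$ we write $R_m$ and $R_m^\pm$.

\subsection{A discriminant}

Let $G(\theta)=K(D+\theta)+V(\theta)$ be the operator $e^{-i\theta y}G_\rho e^{i\theta y}$ on $L$-periodic functions. It is holomorphic for $|\Im\theta|\le\gamma$, and its transpose is $G(-\theta)$. We regard $\theta$ modulo $2\pi/L$.

\begin{proposition}\label{floquet}
Let $\rho\in\mathcal C_\beta$.
\begin{enumerate}[(i)]
\item There is a holomorphic function $\Delta$ on $S$, with $|\Delta|\le e^{\gamma L}$, such that for $|\Im\theta|\le\gamma$ the operator $G(\theta)-\lambda$ is invertible if and only if $\cos L\theta\ne\Delta(\lambda)$.
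\item On $(0,\pi/L)$, each $\lambda_p$ is analytic and $\lambda_p'\ne0$. Each band has length at least $2d_L$, and $\lambda_n^-=\lambda_{n-1}(\xi_n)\le\lambda_n(\xi_n)=\lambda_n^+$.
\item If $\rho$ is even, then $r_n(\rho)=|s_n(\rho)|$ for all $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\Re K(\zeta)>-1$ for $|\Im\zeta|\le\frac12$, so $(K(D+\theta)+1)^{-1}$ exists and is Hilbert-Schmidt. Consider the regularized determinant \cite[Chapter 9]{S05}
\[
\mathcal D(\theta,\lambda)={\det}_2\big(1+(V(\theta)-\lambda-1)(K(D+\theta)+1)^{-1}\big).
\]
It is holomorphic, and it is periodic and even in $\theta$. It vanishes exactly when $G(\theta)-\lambda$ has a kernel. By a Schur complement on this kernel, its order of vanishing in $\theta$ is at least the dimension of the kernel.

The operators $G(\theta\pm i\gamma)$, $\theta\in\R$, are the Bloch fibers of $e^{\pm\gamma y}G_\rho e^{\mp\gamma y}$. By Lemma~\ref{weighted} and continuity in $\theta$, $\mathcal D$ does not vanish for $\Im\theta=\pm\gamma$ and $\lambda\in S$. The same is true with $t\rho$ in place of $\rho$, for $0\le t\le1$. The number of zeros of $\mathcal D(\cdot,\lambda)$ in the cylinder $|\Im\theta|<\gamma$ is therefore independent of $\lambda$ and $t$. For $t=\lambda=0$ it equals two. By evenness the two zeros are $\pm\vartheta$, and $\Delta=\frac12(e^{iL\vartheta}+e^{-iL\vartheta})$ is holomorphic by the residue theorem. This proves (i).

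For $0<\theta<\pi/L$, the zeros $\pm\theta$ of $\mathcal D(\cdot,\lambda_p(\theta))$ are distinct, hence simple. So the eigenvalue $\lambda_p(\theta)$ is simple and analytic. Differentiating $\Delta(\lambda_p(\theta))=\cos L\theta$ shows that $\lambda_p'\ne0$. The sign of $\lambda_p(\pi/L)-\lambda_p(0)$ cannot change along the path $t\rho$, so the band edges are reached at the same values of $\theta$ as for $\rho=0$. Along a band $\Delta$ varies by $2$, and $|\Delta'|\le1/d_L$ by Cauchy's estimate. This proves (ii).

By (ii), the nonzero eigenvalues on $\mathcal H_n$ form the pairs $\{\lambda_j^-,\lambda_j^+\}$, $j\equiv n\pmod2$, and these pairs stay apart along the path $t\rho$. The numbers $\lambda_j^c,\lambda_j^s$ list the same eigenvalues with multiplicity and are continuous in $t$. Hence $\{\lambda_n^c,\lambda_n^s\}=\{\lambda_n^-,\lambda_n^+\}$.
\end{proof}

\subsection{The propagating part of the resolvent}

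For a function $\varphi$ with Gaussian decay, and $\lambda\in S$ outside the spectrum, we define
\[
p(\lambda;\varphi)=\big\langle\varphi,(R(\lambda)-R^+(\lambda))\varphi\big\rangle.
\]
We shall use the following consequence of the subharmonicity of $|F|^{1/(2N)}$. If $F$ is holomorphic in a disc of center $\lambda_0$ and radius $r$, then
\begin{equation}\label{subh}
|F(\lambda)|\le|\Im\lambda|^{-N}\ \text{ in the disc}\quad\Longrightarrow\quad|F(\lambda_0)|\le C_Nr^{-N}.
\end{equation}

\begin{proposition}\label{reflect}
Let $\rho\in\mathcal C_\beta$.
\begin{enumerate}[(i)]
\item In the interior of each band, $p$ extends analytically from either side, and
\[
p(\lambda+i0;\varphi)=-p(\lambda-i0;\varphi).
\]
\item If $0\le\lambda_n^+-\lambda_n^-\le d_L/2$, then $p=O(|\lambda-\lambda_n^\pm|^{-1/2})$ near $\lambda_n^\pm$, and for every $x_0\in\R$,
\[
\int_{\lambda_n^-}^{\lambda_n^+}|p(\lambda;\varphi)|\dd\lambda\le C\,\frac{\lambda_n^+-\lambda_n^-}{d_L}\,\|e^{\gamma|y-x_0|}\varphi\|_{L^2}^2.
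\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varphi^\theta(y)=\sum_{j\in\Z}\varphi(y+jL)e^{-i\theta(y+jL)}$ and
\[
b(\theta,\lambda)=\int_0^L\varphi^{-\theta}\,(G(\theta)-\lambda)^{-1}\varphi^\theta\dd y.
\]
This function is meromorphic, periodic and even in $\theta$. By the Bloch decomposition, $\langle\varphi,R\varphi\rangle$ is its mean over the circle $\Im\theta=0$, and $\langle\varphi,R^+\varphi\rangle$ is its mean over $\Im\theta=\gamma$. Thus $p$ is $iL$ times the residue of $b$ at the solution of $\cos L\theta=\Delta(\lambda)$ with $\Im\theta>0$. Near an interior point of a band, the solutions are $\pm\vartheta(\lambda)$, where $\vartheta$ is the local inverse of the band function. The sign of $\Im\vartheta$ changes with that of $\Im\lambda$, and the residues of an even function at $\pm\vartheta$ are opposite. This proves (i).

For (ii) we may assume, by polarization, that $\varphi$ is real and has weighted norm one. Then $|p|\le C/|\Im\lambda|$ on $S$. Let $\mathbb D$ be the disc of radius $d_L$ centered at the middle of the gap. Outside the closed gap, its real points are interior to the two adjacent bands. With principal square roots, set
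\[
F(\lambda)=p(\lambda;\varphi)\sqrt{\lambda-\lambda_n^-}\sqrt{\lambda_n^+-\lambda}.
\]
By (i), $F$ is holomorphic in $\mathbb D\setminus\{\lambda_n^\pm\}$. By \eqref{subh}, $F=O(|\lambda-\lambda_n^\pm|^{-1/2})$, so the singularities are removable. Since $|F|\le Cd_L/|\Im\lambda|$, \eqref{subh} gives $|F|\le C$ on the concentric disc of radius $d_L/2$. Hence $|F'|\le C/d_L$ on the gap.

We claim that $F$ vanishes somewhere in $[\lambda_n^-,\lambda_n^+]$. If the gap is open, $p$ is there the sum of the increasing function $\langle\varphi,R\varphi\rangle$ and a bounded real function, so $F(\lambda_n^-)\le0\le F(\lambda_n^+)$. If it is closed, $|F(\lambda_n^+)|$ is the mass of the spectral measure of $\varphi$ at $\lambda_n^+$. This mass is zero, because the band functions are strictly monotone. Therefore $|F|\le C(\lambda_n^+-\lambda_n^-)/d_L$ on the gap, and (ii) follows by integration.
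\end{proof}

\subsection{A contour integral}

Let $\varphi_x=\varphi(\cdot-x)$. For an operator $W$ with a symmetric kernel bounded by $Ce^{-c_*|y-y'|}$, the first variation of $p(\lambda;\varphi_x)$ at $K_m(D)$ in the direction $W$ is
\[
q_W(\lambda,x)=-\big\langle\varphi_x,(R_mWR_m-R_m^+WR_m^+)\varphi_x\big\rangle.
\]
For $\mu>0$, let
\[
I_\mu=[\mu/2,3\mu/2],\qquad\phi_\mu(k)=\big(1-4(k/\mu-1)^2\big)^3e^{-(k-\mu)^2}.
\]
Choose $\tau_0\in(0,\gamma)$ so small that, on the rectangle $I_\mu+i[-\tau_0,\tau_0]$, we have $K_m(k)\in S$ and $\Im K_m(k)/\Im k\ge c>0$. For $m=1$ and $\mu\ge4$, we can take $\tau_0$ and $c$ independent of $\mu$. Let $\Gamma_\mu$ consist of the upper and lower halves of the boundary of this rectangle, \emph{both oriented from left to right}. If a function is holomorphic off the real axis and has opposite continuous boundary values on $I_\mu$, its integral over $\Gamma_\mu$ is zero. The next lemma is proved in Appendix~\ref{appB}.

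\begin{lemma}\label{born}
For $x\in\R$,
\[
\int_{\Gamma_\mu}q_W(K_m(k),x)\,\phi_\mu(k)\dd k=\pi\,\big(\Theta_\mu(D/2)B_W\big)(x),
\]
where $\Theta_\mu(k)=\mathbf 1_{I_\mu}(|k|)\,\phi_\mu(|k|)\,\widehat\varphi(-k)^2/K_m'(k)^2$.
\end{lemma}

\section{A priori estimates}\label{sec5}

\begin{proposition}\label{apriori}
Let $M,C_0,c_0,\alpha>0$ and $A\ge0$. There are $\beta,L_0>0$ such that the following holds for $\rho\in\mathcal C_\beta$.
\begin{enumerate}[(i)]
\item If $r_n(\rho)=0$ for all $n$, then $\rho$ is constant.
\item If $L\ge L_0$ and $r_n(\rho)\le C_0e^{-c_0n}$ for all $n$, then
\[
[\rho]\le L^{-1/4},\qquad\osc\rho\le2\sum_{n\ge1}r_n(\rho)+\alpha.
\]
\end{enumerate}
\end{proposition}

We treat the two cases together. Throughout this section, $\rho$ satisfies one of the two hypotheses on the gaps. We put $\delta=0$ in the first case and $\delta=1/L$ in the second, and we write $\eps=[\rho]$. For a Gaussian $\varphi$, the function $q(\lambda,x)=\partial_x\,p(\lambda;\varphi_x)$ is entire in $x$. Translating the operator instead of $\varphi$, we find, first for real $x$ and then by analytic continuation,
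\begin{equation}\label{q}
q(\lambda,x)=-\big\langle\varphi_x,(RV'R-R^+V'R^+)\varphi_x\big\rangle=-\big\langle\varphi,(RV'R-R^+V'R^+)^{[x]}\varphi\big\rangle.
\end{equation}
In the last expression all operators are those of $\rho(\cdot+x)$. It is valid for $|\Im x|\le A$ and $d(\lambda)\ge C\sqrt\beta$.

\subsection{High frequencies}

\begin{lemma}\label{high}
If $\beta$ and $\delta$ are small enough, then $\|\rho'\|_{23/4}\le C(\eps+\delta)$.
\end{lemma}

\begin{proof}
Take $m=1$, $\varphi(y)=e^{-i\mu y-y^2}$ and $|\Im x|\le A$, with $\mu\ge\mu_0\ge4$. We evaluate
\[
\mathcal I=\int_{\Gamma_\mu}q(K(k),x)\,\phi_\mu(k)\dd k
\]
in two ways.

\emph{Step 1: contribution of the gaps.} If $[\lambda_n^-,\lambda_n^+]$ meets $K(I_\mu)$, then $n\ge c\mu L$ by \eqref{upper}. Since $\lambda_n^+-\lambda_n^-\le\lambda_n^+r_n$, the total length of these gaps is zero in case (i), and at most $Ce^{-c_1\mu L}$ in case (ii). We fix $\mu_0\ge2\gamma/c_1$. For large $L$, Proposition~\ref{reflect}(ii) then applies to each of them. We have
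\[
2q(\lambda,x)=p(\lambda;\varphi_x-\varphi_x')-p(\lambda;\varphi_x+\varphi_x'),
\]
and these test functions have weighted norm at most $C\mu e^{A\mu}$, with $x_0=\Re x$. We push both halves of $\Gamma_\mu$ onto $I_\mu$, which is allowed because the singularities at the band edges are of order at most $1/2$. The contributions of the bands cancel. So $\mathcal I=0$ in case (i), and $|\mathcal I|\le C\mu^2e^{2A\mu-c_1\mu L/2}$ in case (ii). In both cases, for small $\delta$,
\begin{equation}\label{step1}
|\mathcal I|\le C\delta\mu^{-7}.
\end{equation}

\emph{Step 2: comparison with the flat operator.} Let $W=V'^{[x]}$. On the horizontal sides of $\Gamma_\mu$, we use the last expression in \eqref{q}, and all the resolvents are bounded by Lemma~\ref{weighted}. Put $u=(G^{[x]}-\lambda)^{-1}\varphi$ and $u_0=R_1\varphi$. Since $\widehat\varphi$ is a Gaussian centered at $-\mu$, we have $\|u_0\|_{H^{-j}}\le C\mu^{-j}$ for $j=3,4$. By \eqref{smooth},
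\[
\|u-u_0\|_{L^2}\le C\|V^{[x]}u_0\|_{L^2}\le C\mu^{-4},\qquad\|Wu_0\|_{L^2}\le C\eps\mu^{-3}.
\]
As the kernel of $W$ is symmetric, $|\langle u,Wu\rangle-\langle u_0,Wu_0\rangle|\le C\eps\mu^{-7}$. The term $\langle R^-\varphi,WR^+\varphi\rangle$ is treated in the same way in the weighted spaces. Hence
\[
|q(\lambda,x)-q_W(\lambda,0)|\le C\eps\mu^{-7}.
\]
On the vertical sides, we use the first expression in \eqref{q} and the self-adjointness of $G_\rho$. There $|q|+|q_W|\le C\eps e^{2A\mu}|\Im k|^{-2}$, while $|\phi_\mu|\le C|\Im k|^3e^{-\mu^2/4}$. Since $B_W=B_V'(\cdot+x)$, Lemma~\ref{born} and \eqref{step1} give
\[
\|\Theta_\mu(D/2)B_V'\|_0\le C(\eps+\delta)\mu^{-7}.
\]

\emph{Step 3: summation.} Let $\chi\in C_c^\infty(-1,1)$ be real and even, with $\sum_{\mu\in\Z}\chi(\cdot-\mu)=1$. The functions $\chi(\cdot-\mu)/\Theta_\mu$ are bounded in $C^2$ uniformly in $\mu$, so they are uniformly bounded multipliers on $L^\infty$. By Bernstein's inequality,
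\[
\|\chi(D/2-\mu)B_V'\|_5\le C(\eps+\delta)|\mu|^{-2}
\]
for $\mu\ge\mu_0$, and by complex conjugation for $\mu\le-\mu_0$. For $|\mu|<\mu_0$ we use $\|B_V'\|_0\le C\eps$. Summing over $\mu\in\Z$, we get $\|B_V'\|_5\le C(\eps+\delta)$. By Lemma~\ref{profile}(i), $\|(1+K(D/2))\rho^{(5)}\|_1\le C(\eps+\delta)$. Finally, $(1+K(D/2))^{-1}$ has a symbol of order $-1$ and maps $C^{3/4}(\R)$ to $C^{7/4}(\R)$.
\end{proof}

\subsection{Bounded frequencies}

The first gaps may be wide. We control them by taking a logarithm, as in the trace formulas of Craig \cite{C89} and of Gesztesy and Simon \cite{GS96}. From now on $\varphi(y)=e^{-y^2}$. For $x\in\R$, $\Im\kappa>0$ and $\kappa^2\in S$, let
\[
Y(\kappa,x)=-i\kappa\,p(\kappa^2;\varphi_x).
\]
For the constant $\rho=\log m$, formula \eqref{P} below shows that $Y$ equals
\[
Y_m(\kappa)=\kappa\,\widehat\varphi(k)^2/K_m'(k),
\]
where $k(\kappa)$ is the odd, increasing, real analytic solution of $K_m(k)=\kappa^2$. The function $Y_m$ is holomorphic near $\R$ and positive on $\R$, and
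\begin{equation}\label{Y0}
Y_m(0)=\tfrac\pi2\sqrt m.
\end{equation}
In contrast, for a given $\rho$, the function $Y$ becomes independent of $x$ as $\kappa\to0$.

\begin{lemma}\label{zero}
For small $t>0$ and all $x\in\R$, we have $Y(it,x)>0$ and $|\partial_x\log Y(it,x)|\le C\sqrt t$.
\end{lemma}

\begin{proof}
By \eqref{compare}, $R(-t^2)$ is comparable to $(K(D)+t^2)^{-1}$. Hence $\langle\varphi_x,R\varphi_x\rangle$ is comparable to $1/t$, and $\langle\varphi_x',R\varphi_x'\rangle\le C$. By the Cauchy-Schwarz inequality, $|\partial_x\langle\varphi_x,R\varphi_x\rangle|\le Ct^{-1/2}$. The term $\langle\varphi_x,R^+\varphi_x\rangle$ and its derivative in $x$ are bounded.
\end{proof}

Now let $(\rho_j)$ be a sequence with
\begin{equation}\label{seq}
\eps_j\to0,\qquad\delta_j\to0,\qquad e^{\rho_j(0)}\to m.
\end{equation}
By \eqref{vbound} and \eqref{freeze}, $V_{\rho_j}\to V_{\log m}$ strongly, with or without weights. The resolvents $R$ and $R^+$ are uniformly bounded for fixed $\lambda\in S\setminus[0,\infty)$, so they converge strongly too. Thus $Y_j(\kappa,x)\to Y_m(\kappa)$, locally uniformly in both variables.

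\begin{lemma}\label{log}
For each $\kappa_1>0$ there is a rectangle $Q=\{|\Re\kappa|<\kappa_1,\ |\Im\kappa|<\tau_1\}$ such that, for $x$ in a bounded set and $j$ large, we have in the upper half $Q^+$ of $Q$
\[
\Re Y_j(\kappa,x)\ge\Im\kappa,\qquad\log Y_j=H_j+J_j.
\]
Here $H_j(\cdot,x)$ is holomorphic in $Q$, is real on the real axis, and tends to $\log Y_m$ locally uniformly in $Q$, while
\begin{equation}\label{J}
|J_j(\kappa,x)|\le\frac{C\delta_j}{\Im\kappa},\qquad|J_j(it,x)|\le\frac12\sum_{n\ge1}r_n(\rho_j).
\end{equation}
\end{lemma}

\begin{proof}
The function $\kappa\langle\varphi_x,R^+(\kappa^2)\varphi_x\rangle$ is holomorphic and bounded near $[-\kappa_1,\kappa_1]$, and real on the real axis. If $\nu$ is the spectral measure of $\varphi_x$ for $G_{\rho_j}$, it follows that
\[
\bigg|\frac{\Re Y_j}{\Im\kappa}-\frac12\int\Big(\frac1{|\sqrt s-\kappa|^2}+\frac1{|\sqrt s+\kappa|^2}\Big)\dd\nu(s)\bigg|\le C_1
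\]
in $Q^+$, with $C_1$ independent of small $\tau_1$. Also $\Re Y_m\ge2c_2>0$ on $\overline Q$, with $c_2$ independent of small $\tau_1$. We fix $\tau_1\le c_2/(2C_1+1)$. For large $j$, $\Re Y_j\ge c_2$ on the top side of $Q$. The integral above increases when $\Im\kappa$ decreases. Hence $\Re Y_j/\Im\kappa\ge c_2/\tau_1-2C_1\ge1$ in $Q^+$.

In particular $|\arg Y_j|<\pi/2$. Since $\varphi$ is real, Proposition~\ref{reflect}(i) shows that $p$ has purely imaginary boundary values on the bands. So $\arg Y_j(s+i0,x)=0$ for almost every $s$ outside the set $\mathcal G$ of those $s\in(-\kappa_1,\kappa_1)$ for which $s^2$ is in a gap. By \eqref{upper},
\[
|\mathcal G|\le\sum_nr_n(\rho_j)\sqrt{\lambda_n^+}\le C\delta_j,\qquad\int_{\mathcal G}\frac{\mathrm ds}{|s|}\le\sum_nr_n(\rho_j).
\]
Therefore
\[
J_j(\kappa,x)=\frac1\pi\int_{\mathcal G}\frac{\arg Y_j(s+i0,x)}{s-\kappa}\dd s
\]
satisfies \eqref{J}. The imaginary part of $H_j=\log Y_j-J_j$ is bounded by $\pi$ and has boundary value zero almost everywhere on $(-\kappa_1,\kappa_1)$. So $H_j$ extends to $Q$ by reflection, with $|\Im H_j|\le\pi$. It tends to $\log Y_m$ in $Q^+$, hence in $Q$ by Vitali's theorem.
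\end{proof}

\subsection{Proof of Proposition~\ref{apriori}}

Arguing by contradiction, it suffices to show that every sequence $(\rho_j)$ with $\eps_j,\delta_j\to0$ has a subsequence along which
\begin{equation}\label{goal}
\osc\rho_j\le2\sum_nr_n(\rho_j)+o(1),\qquad\eps_j\le\delta_j^{1/4}.
\end{equation}

\emph{The oscillation.} Let $x_j^+$ and $x_j^-$ be points of maximum and minimum of $\rho_j$. After extraction, Lemma~\ref{log} applies to both sequences $\rho_j(\cdot+x_j^\pm)$. By \eqref{Y0}, the corresponding functions $H_j^\pm$ satisfy
\[
H_j^+(0,0)-H_j^-(0,0)=\tfrac12\osc\rho_j+o(1).
\]
For fixed $j$, Lemma~\ref{zero} shows that $\log Y_j(it,x_j^+)-\log Y_j(it,x_j^-)\to0$ as $t\to0$. By \eqref{J}, the left-hand side above is then at most $\sum_nr_n(\rho_j)$. This is the first bound in \eqref{goal}.

\emph{The derivative.} Suppose that $\eps_j>\delta_j^{1/4}$ for all large $j$, and let $\sigma_j=\rho_j'/\eps_j$. Then $\|\sigma_j\|_{11/2}=1$, and $\|\sigma_j\|_{23/4}\le C$ by Lemma~\ref{high}. By interpolation, $\|\sigma_j\|_0\ge c>0$. After real translations and an extraction, \eqref{seq} holds and $\sigma_j$ converges, locally in $C^5$ on the closed strip, to a bounded function $\sigma\not\equiv0$. By analyticity, $\sigma$ does not vanish identically on $\R$. We shall reach a contradiction by proving that it does.

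By \eqref{kernel} and \eqref{vbound}, $V'_{\rho_j}/\eps_j$ converges strongly, with or without weights, to the operator $W$ of Lemma~\ref{profile}(ii). Fix $\kappa_1$ and $x$, and set
\[
F_j(\kappa)=\big(H_j(\kappa,x)-H_j(\kappa,0)\big)/\eps_j.
\]
We have $d(\kappa^2)\ge|\kappa|\Im\kappa$ and $|Y_j|\ge\Im\kappa$ in $Q^+$. Thus \eqref{q} gives $|\partial_x\log Y_j|\le C\eps_j(\Im\kappa)^{-4}$. With \eqref{J} and reflection, we get $|F_j|\le C_x|\Im\kappa|^{-4}$ in $Q$. By \eqref{subh}, the $F_j$ are locally bounded in $Q$. Since $\delta_j/\eps_j\to0$, they converge in $Q^+$, by \eqref{q}, to the function $F$ defined by
\begin{equation}\label{limit}
\int_0^xq_W(\kappa^2,x')\dd x'=\frac i\kappa\,Y_m(\kappa)F(\kappa).
\end{equation}
So they converge locally uniformly in $Q$, and $F$ is holomorphic in $Q$ and real on the real axis. Moreover, with $t_j=\eps_j^{5/2}$, Lemma~\ref{zero} and \eqref{J} give
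\[
|F_j(it_j)|\le C_x\big(\sqrt{t_j}+\delta_j/t_j\big)/\eps_j\longrightarrow0.
\]
Hence $F(0)=0$.

As $\kappa_1$ is arbitrary, \eqref{limit} shows that $\int_0^xq_W(\lambda,x')\dd x'$ extends continuously from above to $(0,\infty)$, with purely imaginary values. Since $W$ and $\varphi$ are real, its values from below are the opposite ones. The contour integral in Lemma~\ref{born} therefore vanishes after integration over any interval $[0,x]$, hence for every $x$. By Lemma~\ref{profile}(ii),
\[
\Theta_\mu(D/2)K_m(D/2)\sigma=0\qquad\text{for all }\mu>0.
\]
The symbol $\Theta_\mu K_m$ is smooth and nonzero near $\pm\mu$. So $\widehat\sigma$ is supported at the origin, and the bounded function $\sigma$ is constant. Then $W=\sigma m\,\partial_mK_m(D)$, and \eqref{limit} becomes $F=x\sigma m\,\partial_m\log Y_m$. By \eqref{Y0}, $0=F(0)=x\sigma/2$. Thus $\sigma=0$, which is the desired contradiction. \qed

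\section{Construction of the bottoms}\label{sec6}

We first check that a slowly varying function $\rho$, holomorphic in a wide enough strip, comes from a bottom.

\begin{lemma}\label{bottom}
Let $A>e^M$ and $\rho\in\mathcal C_\beta$, with $\beta$ small enough. Then the equation
\begin{equation}\label{depth}
\int_0^{h(x)}\Re e^{\rho(x-it)}\dd t=1
\end{equation}
defines a real analytic bottom $h$ of period $L$, which is even if $\rho$ is. It satisfies $G[h]=G_\rho$, $h=e^{-\rho}+O([\rho])$ and $h'=O([\rho])$.
\end{lemma}

\begin{proof}
Let $f'=e^\rho$ and $f(0)=0$. In the strip, $f'(x-it)=e^{\rho(x)}(1+O([\rho]))$. Since $Ae^{-M}>1$, equation \eqref{depth} has a unique solution in $(0,A)$. This equation reads $\Im f(x-ih(x))=-1$, so $h$ is analytic by the implicit function theorem, and $|h'|=|\tan\Im\rho(x-ih)|$. As $\Re f'>0$ on a convex set, $f$ is injective. It maps the surface onto $\R$ and the bottom onto $\R-i$, and $f(\cdot+L)-f$ is a positive constant. So it maps $\Omega$ conformally onto $-1<\Im<0$.
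\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
We may assume $\alpha\le1$. Choose $C_0,c_0>0$ with $r_n\le C_0e^{-c_0n}$, and set
\[
M=2\sum_nr_n+1,\qquad A=2e^M.
\]
Let $\beta$ and $L_0$ be given by Proposition~\ref{apriori} with $\alpha/2$ in place of $\alpha$, and with $\beta$ small enough for Proposition~\ref{floquet} and Lemma~\ref{bottom}. Take $L\ge L_0$ such that $L^{-1/4}<\beta$ and $2\pi A/L<c_0$. The last condition ensures that
\[
\rho_*=\sum_{n\ge1}r_n\cos(2\xi_nx)
\]
belongs to $X$. Consider the bounded open set
\[
U=\{\rho\in X:\ \|\rho\|_\infty<M,\ [\rho]<\beta\}.
\]
By Proposition~\ref{gapmap}, $\mathcal Z$ is a compact perturbation of the identity on $\overline U$.

Suppose that $\rho\in\overline U$ and $\mathcal Z(\rho)=t\rho_*$ with $0\le t\le1$. By Proposition~\ref{floquet}(iii), $r_n(\rho)=tr_n$. Since $\rho$ has mean zero, Proposition~\ref{apriori}(ii) gives
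\[
[\rho]\le L^{-1/4}<\beta,\qquad\|\rho\|_\infty\le\osc\rho\le2\sum_nr_n+\alpha/2<M.
\]
So $\rho\notin\partial U$, and the Leray-Schauder degree $\deg(\mathcal Z,U,t\rho_*)$ does not depend on $t$ \cite[Chapter 2]{D85}. For $t=0$ the only solution is $\rho=0$, by Proposition~\ref{apriori}(i). Its index is $1$, because $\mathcal Z(\rho)=\rho+o(\|\rho\|_{13/2})$. Hence there is $\rho\in U$ with $\mathcal Z(\rho)=\rho_*$.

Lemma~\ref{bottom} provides an even real analytic bottom with $r_n[h]=r_n$ for all $n$. It satisfies $h'=O(L^{-1/4})$ and $\log(h_{\max}/h_{\min})=\osc\rho+O(L^{-1/4})$. The stated bounds follow if $L$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
We dilate by $1/h_0$, so that $L=2\pi/h_0$ and $2\xi_n=nh_0$. Choose $M$ and $A$ with $1<e^M<A<h_1/h_0$. The function $\rho_*$ defined above satisfies $\|\rho_*\|_{13/2}\le C\eps$. By Proposition~\ref{gapmap}, for small $\eps$ the compact map $\rho\mapsto\rho_*+\rho-\mathcal Z(\rho)$ sends the closed ball of $X$ of radius $2\|\rho_*\|_{13/2}$ into itself. By Schauder's theorem it has a fixed point $\rho$. Then $\mathcal Z(\rho)=\rho_*$ and $\rho=\rho_*+o(\eps)$ in $X$. Proposition~\ref{floquet}(iii) and Lemma~\ref{bottom} give a bottom with the required gaps. By \eqref{depth},
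\[
h(x)=1-\int_0^1\Re\rho_*(x-it)\dd t+o(\eps)=1-\sum_{n\ge1}r_n\frac{\sinh(nh_0)}{nh_0}\cos(nh_0x)+o(\eps).
\]
It remains to undo the dilation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{borg}]
We dilate so that $h_{\min}=1$, and we take $A=0$ and $M=1+\log\Lambda$. By Lemma~\ref{conf}, $\|\rho\|_\infty\le M$. Since $f$ is univalent in the strip $|\Im|<1$, Koebe's distortion theorem bounds $\rho'=f''/f'$ in $|\Im|\le\frac12$ by an absolute constant. So each derivative of $\rho$ is bounded on $\R$ by an absolute constant. We have
\[
\osc\rho\le\min\big(\log(h_{\max}/h_{\min}),\,CL\big).
\]
If the second or the third number in the theorem is small, $[\rho]$ is therefore small by interpolation. If the first one is small, so is $[\rho]$, because $|\Im\rho|\le\|h'\|_\infty$ in $|\Im|<1$. In all cases $\rho\in\mathcal C_\beta$ for $c$ small enough. By Proposition~\ref{apriori}(i), $\rho$ is constant. Thus $f$ is affine and the bottom is flat.
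\end{proof}

\appendix

\section{Proof of Lemma~\ref{profile}}\label{appA}

In the variables $x=(y+y')/2$ and $t=y-y'$, we have $\partial_y\partial_{y'}=\frac14\partial_x^2-\partial_t^2$. With $a=e^\rho$, it follows that
\begin{equation}\label{Psi}
B_V=\tfrac14\Psi'',\qquad\Psi(x)=\int_\R\Phi(t,\mathsf m)\dd t,\qquad\mathsf m=\frac1t\int_{x-t/2}^{x+t/2}a.
\end{equation}
The derivative $\Phi_1(t,m)=\partial_m\Phi=-t/(2\sinh(\pi mt/2))$ satisfies
\begin{equation}\label{tanh}
\int_\R m\,\Phi_1(t,m)\frac{\sin(\xi t/2)}t\dd t=-\tanh\frac\xi{2m}.
\end{equation}
Averaging over $[x-t/2,x+t/2]$ is the multiplier $2\sin(\xi t/2)/(\xi t)$. By \eqref{tanh}, the derivative of $\Psi$ at $\rho=\log m$ is the multiplier $-\frac2\xi\tanh\frac\xi{2m}$. Multiplying by $-\xi^2/4$ gives (ii).

For (i), we work on a horizontal line of the strip. We write $\equiv$ for equality up to a function whose $C^1$ norm is $O([\rho])$, and we put
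\[
\nabla_tu(x)=\frac{u(x+t/2)-u(x-t/2)}t.
\]
For $1\le j\le6$ we have $|\partial_x^j\mathsf m|\le C[\rho]$, while $\partial_x^7\mathsf m=\nabla_ta^{(6)}=O([\rho]\,|t|^{-1/2})$ is locally integrable in $t$. In $\Psi^{(7)}$, the terms that do not contain $\partial_x^7\mathsf m$ can thus be differentiated once more. Moreover $a^{(6)}-a\rho^{(6)}$ is $O([\rho])$ in $C^{3/2}$, so its contribution can also be differentiated once more. Hence
\[
\Psi^{(7)}\equiv\int\Phi_1(t,\mathsf m)\,\nabla_t\big(a\rho^{(6)}\big)\dd t.
\]
At $t=0$, both $\Phi_1(t,\mathsf m)\,a(x\pm t/2)$ and $\Phi_1(t,1)$ are equal to $-1/\pi$. Their difference is therefore $t\,w_\pm(x,t)$, where $w_\pm$ and its first derivatives are $O(e^{-c|t|})$. A change of variable shows that $\int w_\pm(x,t)\rho^{(6)}(x\pm t/2)\dd t\equiv0$. By \eqref{tanh},
\[
\Psi^{(7)}\equiv\int\Phi_1(t,1)\nabla_t\rho^{(6)}\dd t=-2i\tanh(D/2)\rho^{(6)}=4K(D/2)\rho^{(5)}.
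\]
With \eqref{Psi}, this proves (i). \qed

\section{Proof of Lemma~\ref{born}}\label{appB}

Let $\lambda=K_m(k)\in S$ with $|\Im k|<\gamma$. By Proposition~\ref{floquet}(i), applied to the constant $\log m$ with every period, $\pm k$ are the only roots of $K_m(\zeta)=\lambda$ in $|\Im\zeta|\le\gamma$. The kernels of $R_m$ and $R_m^+$ are the integrals of $e^{i\zeta(y-y')}/(2\pi(K_m(\zeta)-\lambda))$ over $\Im\zeta=0$ and $\Im\zeta=\gamma$. By the residue theorem,
\begin{equation}\label{P}
R_m-R_m^+=P_\pm\ \text{ if }\pm\Im k>0,\qquad P_\pm(y,y')=\pm\frac{i\,e^{\pm ik(y-y')}}{K_m'(k)}.
\end{equation}

Assume first that the kernel of $W$ has compact support. By \eqref{P}, $q_W$ extends continuously to $k\in I_\mu$ from both sides. With $\mathcal E=P_++P_-$, the sum of its two boundary values is
\[
-\big\langle\varphi_x,(\mathcal EWR_m^++R_m^+W\mathcal E+P_+WP_++P_-WP_-)\varphi_x\big\rangle.
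\]
The transpose of $P_+$ is $-P_-$, and $R_m$ is its own transpose. So the transpose of $\mathcal E$ is $-\mathcal E$, and that of $R_m^+$ is $R_m^++\mathcal E$. In the quadratic form, the first two terms can thus be replaced by $-\mathcal EW\mathcal E$. The sum of the boundary values becomes
\[
\big\langle\varphi_x,(P_+WP_-+P_-WP_+)\varphi_x\big\rangle=\sum_\pm\frac{\widehat\varphi(\mp k)^2}{K_m'(k)^2}\,e^{\pm2ikx}\,\widehat{B_W}(\pm2k).
\]
We multiply by $\phi_\mu$ and integrate over $I_\mu$. This gives the formula.

In general, we cut off the kernel of $W$ to $|y|,|y'|\le N$ and let $N\to\infty$. The operators converge strongly. The left-hand side converges by dominated convergence, because $|q_W|\le C|\Im k|^{-2}$ uniformly in $N$, and $\phi_\mu$ vanishes to third order at the ends of $I_\mu$. On the right-hand side, $B_W$ converges boundedly and pointwise, and $\Theta_\mu\in C_c^2$ has an integrable Fourier transform. \qed

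\end{document}
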